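\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Attn}{Attn}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Attention Coresets from Convexity Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the attention coreset theorem of Liberty, Andoni and Kleiner.
For centered keys and arbitrary values in the unit ball of $\R^d$, we find a subset of at most
\[
160\, e^{\rho}\sqrt{d\log(4+4\rho)}\,/\,\eps
\]
pairs that preserves attention up to error $\eps$ for all queries of norm at most $\rho$.
This implies their bound and matches the later improvement by Cohen.
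The proof quotes no result from discrepancy theory and uses no nets, chaining or random tensor estimates.
It rests on Jensen's inequality and an inequality for convex functions of one variable.
\end{abstract}

\section{Introduction}

A transformer stores one key and one value per token in each attention head, so its memory grows with the context.
An attention coreset replaces this KV-cache by a small subset that answers every query of bounded norm almost correctly.
Liberty, Andoni and Kleiner~\cite{LAK26} proved that coresets of nearly optimal size exist, and Cohen~\cite{Cohen26} sharpened their bound.
Both proofs start from a substantial vector balancing theorem and then estimate the supremum of a random process.
We show that each of these two steps can be replaced by about half a page of convexity.

\paragraph{Problem definition.}
The input is a list $(K,V)$ of $n$ pairs $k_i,v_i\in\R^d$ with $\|k_i\|,\|v_i\|\le1$. For a query $q\in\R^d$, let
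\[
A(q,K,V)=\sum_i e^{q^Tk_i}v_i,\qquad B(q,K)=\sum_i e^{q^Tk_i},\qquad \Attn(q,K,V)=\frac{A(q,K,V)}{B(q,K)}.
\]
An \emph{$\eps$-coreset for radius $\rho$} is a nonempty, unweighted subset $(K',V')$ of the pairs such that
\[
\|\Attn(q,K,V)-\Attn(q,K',V')\|\le\eps\qquad\text{for all }\|q\|\le\rho .
\]

\paragraph{Our contributions.}
We give a self-contained proof of the following bound.

\begin{theorem}[See full Theorem~\ref{thm:main}]\label{thm:intro}
Let $\rho>0$ and $0<\eps\le1$. If $\sum_ik_i=0$, then $(K,V)$ has an $\eps$-coreset for radius $\rho$ of size at most $160\,e^\rho\sqrt{d\log(4+4\rho)}/\eps$.
\end{theorem}

The main theorem of~\cite{LAK26} gives size $O(\sqrt d\,e^\zeta/\eps)$, where $\zeta=\rho+\frac12\log\rho+o(\log\log\rho)$.
Theorem~\ref{thm:intro} implies it, with a factor of order $\sqrt{\log\rho}$ in place of $\rho^{1/2+o(1)}$ for large $\rho$.
This stronger bound is due to Cohen~\cite{Cohen26}. Our contribution is the proof.

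\paragraph{Discussion of the approach.}
As in earlier work, we halve the cache repeatedly, choosing the half by means of signs. There are two changes.

First, we balance against a convex \emph{function} instead of a convex body.
For any convex $\Phi\ge0$ and vectors $x_i$ of norm at most one, some signed sum satisfies $\Phi(\sum_i\sigma_ix_i)\le\E\,\Phi(5g)$, where $g$ is a standard Gaussian.
In this form Banaszczyk's induction becomes elementary, because the inequality it needs holds on each line separately.

Second, we never estimate a random supremum.
After each term is rescaled by a constant, the error at a query is exactly the average of a fixed function over a unit ball around that query.
All these balls lie in one larger ball.
A single exponential average over the larger ball therefore controls every query, and we take this average as $\Phi$.

\subsection{Related work}

\begin{itemize}
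\item{\em Coresets by discrepancy:}
Repeated halving is a classical method~\cite{CM96}.
It was combined with Banaszczyk's theorem~\cite{B98} for kernel sums in~\cite{PT18,KL19}.
The linearization of the exponential kernel that we use is standard; see~\cite{KL19,KSHZK25}.
Streaming attention is studied in~\cite{KSHZK25,CFIKKP26}.
The closest works are~\cite{LAK26,Cohen26}, with which we compare in Section~\ref{sec:main}.
Cohen also points out the need for centering, and bounds later denominators through the original one, as we do.

\item{\em Vector balancing:}
The statement of our balancing lemma is known.
For example, it follows with constant $3$ from Aden-Ali's theorem that a random signed sum can be made a sum of three coupled standard Gaussians~\cite{AA26}.
See also Ercan's work on balancing in convex order~\cite{Ercan26}.
The transform in our proof is Banaszczyk's operation on convex sets~\cite{B98}, applied to all sublevel sets of $\Phi$ at once.
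He compares Gaussian measures using Ehrhard's inequality, whereas we compare expectations directly.
Related inductions underlie the recent proofs of the Koml\'os conjecture~\cite{GFL26,KL26}.

\item{\em Suprema by averaging:}
Bounding a supremum by local averaging followed by a change of measure is the idea of the PAC-Bayesian method; see, for example,~\cite{Z24}.
Here the change of measure is just a ratio of volumes.
\end{itemize}

\section{Setup and notation}

\noindent{\bf Norms and averages:}
All norms are Euclidean and all logarithms are natural.
We write $U_d$ for the closed unit ball of $\R^d$, and $\avg_S$ for the average over a set $S$ with respect to Lebesgue measure.

\smallskip\noindent{\bf Centered keys:}
Let $\bar k=\frac1n\sum_ik_i$. By Jensen's inequality,
\begin{equation}\label{eq:B}
B(q,K)\ge ne^{q^T\bar k}\ge ne^{-\rho\|\bar k\|}\qquad\text{for }\|q\|\le\rho.
\end{equation}
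The main proof in~\cite{LAK26} starts from $\bar k=0$, and uses nearly centered keys in the range $\rho\|\bar k\|=O(1)$.
We allow any $\bar k$, which covers both cases.

Some dependence on $\bar k$ is necessary.
Take $d=1$, one pair $(1,1)$, and $N=e^{2\rho}$ pairs $(-1,-1)$. At $q=\rho$ the attention is $0$.
A $\frac12$-coreset must contain the first pair and $j$ others with $\frac{N-j}{N+j}\le\frac12$, so $j\ge e^{2\rho}/3$.

\smallskip\noindent{\bf Range of $\eps$:}
We assume $\eps\le1$. For $1<\eps<2$ use a $1$-coreset, and for $\eps\ge2$ use any single pair.

\smallskip\noindent{\bf Feature map:}
For $a\in\R^d$ and $w\in\R^m$, let $\Gamma(a,w)=\big(a^{\otimes j}\otimes w/\sqrt{j!}\big)_{j\ge0}\in\ell_2$.
Its only property that we need is the following, which is the power series of the exponential:
\begin{equation}\label{eq:feature}
\langle\Gamma(a,w),\Gamma(a',w')\rangle=e^{a^Ta'}\,w^Tw'.
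\end{equation}

\section{Statement of main results and proof outline}\label{sec:main}

The first statement says that a cache can be halved at a cost that does not depend on its size.

\begin{theorem}[Proof in Section~\ref{sec:halving}]\label{thm:half}
Let $(K,W)$ be a finite list of pairs $k_i\in U_d$, $w_i\in U_m$. Let $\rho>0$ and $L=d\log(1+\rho)+m\log2$.
There is a subset $(K',W')$ of at most half the pairs such that, for all $\|q\|\le\rho$,
\[
\|A(q,K,W)-2A(q,K',W')\|\le\Delta:=40\,e^\rho\sqrt L .
\]
\end{theorem}

Its proof uses one lemma.

\begin{lemma}[Proof in Section~\ref{sec:balancing}]\label{lem:balance}
Let $H$ be a finite-dimensional Euclidean space, $g$ a standard Gaussian vector in $H$, and $\Phi:H\to[0,\infty)$ a convex function.
For any $x_1,\dots,x_n\in H$ of norm at most one, there are signs $\sigma_i\in\{-1,1\}$ such that
\[
\Phi\Big(\sum_i\sigma_ix_i\Big)\le\E\,\Phi(5g).
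\]
\end{lemma}

We obtain the coreset by iterating Theorem~\ref{thm:half}, carrying the denominator as one extra coordinate.

\begin{theorem}\label{thm:main}
Let $\rho>0$ and $0<\eps\le1$. Every $(K,V)$ with keys and values in $U_d$ has an $\eps$-coreset for radius $\rho$ of size at most
$160\,e^{\rho(1+\|\bar k\|)}\sqrt{d\log(4+4\rho)}/\eps$.
\end{theorem}

\begin{proof}
Put $w_i=(v_i,1)/\sqrt2\in U_{d+1}$, and take $L$ and $\Delta$ from Theorem~\ref{thm:half} with $m=d+1$. Then $L\le d\log(4+4\rho)$.
Let $\ell\ge0$ be the least integer with
\[
n/2^\ell\le4\Delta e^{\rho\|\bar k\|}/\eps .
\]
Halve $\ell$ times, and let $(K',V')$ consist of the surviving pairs. Its size is at most $n/2^\ell$, which is within the claimed bound.
If $\ell=0$ we have kept everything, so assume $\ell\ge1$.

Fix $\|q\|\le\rho$. Write $A,B$ and $A',B'$ for the numerator and denominator of $(K,V)$ and of $(K',V')$.
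Set $\delta_A=A-2^\ell A'$ and $\delta_B=B-2^\ell B'$.
Summing the errors of the $\ell$ halvings gives
\[
\tfrac1{\sqrt2}\|(\delta_A,\delta_B)\|\le(1+2+\dots+2^{\ell-1})\Delta<2^\ell\Delta .
\]
By Cauchy--Schwarz, the minimality of $\ell$, and~\eqref{eq:B},
\[
\|\delta_A\|+|\delta_B|<2^{\ell+1}\Delta<\eps ne^{-\rho\|\bar k\|}\le\eps B .
\]
In particular $2^\ell B'=B-\delta_B>0$, so the subset is nonempty.
The vector $A'/B'$ is a convex combination of values, so it has norm at most one. Hence
\[
\left\|\frac AB-\frac{A'}{B'}\right\|=\frac1B\left\|\delta_A-\delta_B\frac{A'}{B'}\right\|\le\frac{\|\delta_A\|+|\delta_B|}{B}<\eps.\qedhere
\]
\end{proof}

\paragraph{Comparison to earlier proofs.}
The proof in~\cite{LAK26} quotes Banaszczyk's theorem.
It bounds the norm of a Gaussian tensor in every degree by a net argument, and sums these bounds with chosen weights.
It also balances the numerator, the denominator and the key sum together, so that the keys stay nearly centered.
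The proof in~\cite{Cohen26} lifts the problem to a kernel instance on a sphere.
It then uses the Gram--Schmidt walk~\cite{BDGL19}, the chaining bound of Bozzai and Rothvoss~\cite{BR23}, and Chevet's inequality.

Here Section~\ref{sec:halving} replaces the tensor and chaining estimates, and Section~\ref{sec:balancing} replaces the quoted balancing theorems.
The keys of the intermediate subsets need not be centered.
For keys in $\R^{d_k}$ and values in $\R^{d_v}$, the proof above runs with $L=d_k\log(1+\rho)+(d_v+1)\log2$, which also recovers Cohen's separate dependence on the two dimensions.

\section{Bounding the halving error}\label{sec:halving}

This section proves Theorem~\ref{thm:half}.

\paragraph{From signs to a half.}
It suffices to find signs for which $E(q):=\sum_i\sigma_ie^{q^Tk_i}w_i$ has norm at most $\Delta$ whenever $\|q\|\le\rho$.
Indeed, if $(K',W')$ is the smaller sign class, then $A(q,K,W)-2A(q,K',W')=\pm E(q)$.

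\paragraph{The error is a local average.}
Let $\mu_i=\avg_{z\in U_d}e^{z^Tk_i}$. By Jensen's inequality, $\mu_i\ge1$. Define
\[
f_\sigma(z,y)=\sum_i\frac{\sigma_i}{\mu_i}\,e^{z^Tk_i}\,y^Tw_i\qquad(z\in\R^d,\ y\in\R^m).
\]
For $\|q\|\le\rho$ and $\|u\|\le1$, consider the set $N=(q+U_d)\times(u+U_m)$.
The average of $e^{z^Tk_i}\,y^Tw_i$ over $N$ is $\mu_ie^{q^Tk_i}\,u^Tw_i$, so $u^TE(q)=\avg_Nf_\sigma$.

Put $R=1+\rho$ and $\Omega=RU_d\times2U_m$. Then $N\subseteq\Omega$ and $\vol(\Omega)/\vol(N)=R^d2^m=e^L$.
For any $\lambda>0$, Jensen's inequality gives
\begin{equation}\label{eq:local}
e^{\lambda u^TE(q)}\le\avg_Ne^{\lambda f_\sigma}\le e^L\avg_\Omega e^{\lambda f_\sigma}.
\end{equation}
The right side depends on neither $q$ nor $u$.

\paragraph{Choosing the signs.}
Define
\[
x_i=\frac{e^{-R/2}}{\mu_i}\,\Gamma(\sqrt R\,k_i,\,w_i),\qquad \tau(z,y)=e^{R/2}\,\Gamma(z/\sqrt R,\,y).
\]
By~\eqref{eq:feature},
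\[
\|x_i\|\le1,\qquad \|\tau\|\le2e^R\ \text{ on }\Omega,\qquad f_\sigma=\Big\langle\sum_i\sigma_ix_i,\ \tau\Big\rangle .
\]
On the span $H$ of the $x_i$, consider the convex function $\Phi(x)=\avg_\Omega e^{\lambda\langle x,\tau\rangle}$.
For a standard Gaussian $g$ in $H$ and each point of $\Omega$, the variable $\langle5g,\tau\rangle$ is a centered Gaussian of variance at most $100e^{2R}$.
Lemma~\ref{lem:balance} therefore provides signs with
\[
\avg_\Omega e^{\lambda f_\sigma}=\Phi\Big(\sum_i\sigma_ix_i\Big)\le\avg_\Omega\,\E\,e^{\lambda\langle5g,\tau\rangle}\le\exp\big(50\lambda^2e^{2R}\big).
\]
Take $\lambda=e^{-R}\sqrt{L/50}$ and substitute in~\eqref{eq:local}. For all $\|q\|\le\rho$ and $\|u\|\le1$,
\[
u^TE(q)\le\frac L\lambda+50\lambda e^{2R}=2e^{\rho+1}\sqrt{50L}\le40\,e^\rho\sqrt L .
\]
Maximizing over $u$ proves Theorem~\ref{thm:half}.\qed

\section{Balancing against a convex function}\label{sec:balancing}

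This section proves Lemma~\ref{lem:balance} by induction on $n$, for all $\Phi$ at once.
The case $n=0$ is Jensen's inequality $\Phi(0)\le\E\,\Phi(5g)$.

\paragraph{Removing one vector.}
Let $x=x_n$. We may assume $x\ne0$. Define
\[
\Psi(p)=\min_{|t|\le2}\ \max\big\{\Phi(p+(t-1)x),\ \Phi(p+(t+1)x)\big\}.
\]
The maximum is jointly convex in $(p,t)$, so $\Psi:H\to[0,\infty)$ is convex.
For $|t|\le2$, the interval $[t-1,t+1]$ contains $1$ or $-1$.
A convex function on an interval is largest at an endpoint, so
\begin{equation}\label{eq:sign}
\min\{\Phi(p+x),\Phi(p-x)\}\le\Psi(p).
\end{equation}
We show below that
\begin{equation}\label{eq:mean}
\E\,\Psi(5g)\le\E\,\Phi(5g).
\end{equation}
This finishes the induction. The induction hypothesis for $\Psi$ gives $p=\sum_{i<n}\sigma_ix_i$ with $\Psi(p)\le\E\,\Psi(5g)$, and~\eqref{eq:sign} gives a sign $\sigma_n$ with $\Phi(p+\sigma_nx)\le\Psi(p)$.

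\paragraph{Proof of~\eqref{eq:mean}.}
Write $5g=g^\perp+Zx$, where $g^\perp$ is orthogonal to $x$.
Then $Z$ is independent of $g^\perp$ and is Gaussian with standard deviation $5/\|x\|\ge5$.
Its density is at most $1/(5\sqrt{2\pi})<1/12$, so any interval of length $4$ has probability at most $1/3$.
Condition on $g^\perp$, and put
\[
\phi(s)=\Phi(g^\perp+sx),\qquad \psi(s)=\Psi(g^\perp+sx)=\min_{|c-s|\le2}\max\{\phi(c-1),\phi(c+1)\}.
\]
It suffices to prove $\E\,\psi(Z)\le\E\,\phi(Z)$.

If $\phi$ is monotone, one of the choices $c=s\pm1$ gives $\psi(s)\le\phi(s)$, and we are done.
Otherwise the continuous nondecreasing function $c\mapsto\phi(c+1)-\phi(c-1)$ takes both signs, so it vanishes at some point $a$.
By convexity, $\phi$ attains its minimum in $[a-1,a+1]$. Let
\[
D=\phi(a\pm1)-\min\phi\ \ge0 .
\]
From its minimum to either endpoint of this interval, $\phi$ rises by $D$ over a distance of at most $2$.
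Its slope is therefore at least $D/2$ to the right of $a+1$, and at most $-D/2$ to the left of $a-1$.
We now choose $c$ as close to $a$ as allowed:
\[
\begin{array}{lll}
|s-a|\le2: &\quad c=a &\quad\text{gives}\quad \psi(s)\le\phi(a+1)\le\phi(s)+D,\\[3pt]
s>a+2: &\quad c=s-2>a &\quad\text{gives}\quad \psi(s)\le\phi(s-1)\le\phi(s)-D/2,\\[3pt]
s<a-2: &\quad c=s+2<a &\quad\text{gives}\quad \psi(s)\le\phi(s+1)\le\phi(s)-D/2.
\end{array}
\]
For $s=Z$, the first case has probability at most $1/3$. Hence
\[
\E\,\psi(Z)\le\E\,\phi(Z)+\frac13\cdot D-\frac23\cdot\frac D2=\E\,\phi(Z).
\]
This proves~\eqref{eq:mean}, and with it Lemma~\ref{lem:balance}.\qed

\section{Discussion}

Each factor in the bound has a visible source.
The factor $e^\rho$ comes from the length of the test vectors $\tau$.
The factor $\sqrt{d\log(4+4\rho)}$ comes from the volume ratio in~\eqref{eq:local}.
The factor $1/\eps$ comes from halving at a cost independent of $n$.

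The argument is existential. For a polynomial-time construction, see~\cite{Cohen26}.
We have not revisited the lower bound $\Omega(\sqrt d\,e^\rho/\eps)$, which is proved in~\cite{LAK26} for a range of parameters.
A gap of order $\sqrt{\log\rho}$ between that bound and Theorem~\ref{thm:intro} remains.

\end{document}
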